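\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Norming volume forms from the mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poletsky used normalized pluricomplex Green functions to compactify complex manifolds in a biholomorphically invariant way. His construction rests on a norming volume form, for which the negative plurisubharmonic functions are integrable and those of norm at most 1 form a compact set.

We obtain such a form on every connected complex manifold in one step, from the mean value inequality on a ball. We also give short proofs of the compactness and of the invariance. The same argument works for subharmonic functions on domains in $\mathbb R^m$.
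\end{abstract}
\keywords{Plurisubharmonic functions, pluricomplex Green function, Martin boundary}
\subjclass[2020]{Primary: 32J05; secondary: 31C35, 32U05, 32U35}
\maketitle

\section{Introduction}

In this paper we give a short proof of the main result of Poletsky's paper \cite{P1}. That result has three parts. Every connected complex manifold has a norming volume form $V$. The non-positive plurisubharmonic functions in the unit ball of $L^1(V)$ form a compact set. On a locally uniformly pluri-Greenian manifold, the closure of the normalized Green functions in this set is a compactification to which biholomorphisms extend. These are Theorems 5.1, 5.4 and 6.4 of \cite{P1}, and Theorems \ref{T:exist}, \ref{T:compact} and \ref{T:ext} below.

The model is the compactification of Martin \cite{M}, in which a Green function is divided by its value at a fixed point. Harnack's inequality makes this normalization work, and it has no counterpart for pluricomplex Green functions. Poletsky divides by an integral instead, as Kunita and Watanabe \cite{KW} did for Markov processes. The main task is then to find the measure.

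In \cite{P1} this starts with a proof that Lebesgue measure is norming on a bounded domain with $C^2$ boundary. The tools are boundary estimates for the Green and Poisson kernels, the integral representation of negative subharmonic functions, and the Hopf lemma. An exhaustion leads to arbitrary domains, a partition of unity to relatively compact pieces of a manifold, and a second exhaustion to the whole manifold. The construction is recalled in \cite{P2} with a reference to \cite{P1}, and we know of no other proof in the literature.

Our observation is that no estimate up to a boundary is needed, even on a ball. We only use that, in a small coordinate ball, every value of $|u|$ dominates one fixed integral of $|u|$. Integrating this inequality compares the integrals attached to two overlapping balls, and a single series then defines $V$. We do not appeal to the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}, which already contains a comparison of this kind. Compactness is proved directly. It implies that convergence almost everywhere forces convergence in norm, and this one fact gives both the continuity and the invariance of the construction.

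The ingredients are classical. The inequality on a ball is the one in the textbook proof that subharmonic functions are locally integrable, and passing it along a chain of balls is Harnack's device. Chains of charts and geometrically decreasing weights also occur in \cite{P1}. Our compactness argument combines the convolution step of H\"ormander's proof with Scheff\'e's identity. The gluing in Lemma \ref{L:green} is that of Demailly \cite{D1} and Klimek \cite[Lemma 6.2.4]{K}, used also in \cite[Lemma 6.1]{P1}.

As in \cite[Lemma 6.2]{P1}, the manifold is imbedded in the sense that its map into the compactification is continuous, injective, and a homeomorphism on each compact set. Continuity of the inverse on the whole image is stated in passing in \cite{P2}, but it is not proved in \cite{P1} and we make no claim about it. Nor do we recover the auxiliary result on $C^2$ domains, which our proof bypasses.

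\section{Subharmonic functions}

Throughout, $M$ is a connected, second countable complex manifold of positive dimension. We write $PSH^-(M)$ for the cone of plurisubharmonic functions $u\le0$ on $M$ with $u\not\equiv-\infty$. By the maximum principle, its nonzero elements are negative.

Sections \ref{S:norm} and \ref{S:exist} apply without change in the \emph{real case}. There $M$ is a domain in $\mathbb R^m$, $m\ge2$, the charts are the maps $x\mapsto(x-a)/r$, and ``plurisubharmonic'' is read as ``subharmonic''.

Let $B(z,r)$ be the Euclidean ball, and let $\rho_r\ge0$ be a standard radial mollifier supported in $\overline B(0,r)$. We use three basic facts about functions on a Euclidean domain $\Omega$ (see \cite[Ch.~I, \S\S4, 5]{D2} or \cite[Ch.~2]{K}).
\begin{enumerate}
\item[(A)] If $u$ is plurisubharmonic and $B(z,r)\Subset\Omega$, then $u(z)$ is at most the mean of $u$ over $B(z,r)$.
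\item[(B)] If $u$ is plurisubharmonic and locally integrable, then $u*\rho_r$ decreases pointwise to $u$ as $r\downarrow0$. So two such functions that agree a.e.\ agree everywhere.
\item[(C)] A real distribution $T$ is given by a locally integrable plurisubharmonic function if and only if $dd^cT\ge0$ (in the real case, $\Delta T\ge0$). So a distributional limit of such functions is again such a function.
\end{enumerate}

\section{Norming volume forms}\label{S:norm}

For a positive continuous volume form $V$ on $M$ put $\|u\|_V=\int_M|u|\,dV$. Following \cite{P1}, we call $V$ \emph{norming} if it has these properties.
\begin{enumerate}
\item $\|u\|_V<\infty$ for all $u\in PSH^-(M)$.
\item For each compact $F\subset M$ there is $C(F)>0$ such that $u\le-C(F)\|u\|_V$ on $F$ for all $u\in PSH^-(M)$.
\item For each increasing sequence of open sets $M_k\Subset M$ with union $M$ there are numbers $\eps_k\to0$ such that $\int_{M\setminus M_k}|u|\,dV\le\eps_k\|u\|_V$ for all $u\in PSH^-(M)$.
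\end{enumerate}
In the real case $V=\phi\,dx$, and $\phi$ is what \cite{P1} calls a norming function.

\begin{Theorem}\label{T:compact}
If $V$ is norming, then $\{u\in PSH^-(M):\|u\|_V\le1\}$ is compact in $L^1(M,V)$.
\end{Theorem}

\begin{proof}
Let $u_k$ be a sequence in this set. The measures $|u_k|V$ have mass at most 1. After passing to a subsequence, they converge to a measure $\nu$ against compactly supported continuous functions. By (3) no mass escapes to infinity, so $\|u_k\|_V\to\nu(M)$.

In a chart $V$ has a positive continuous density, so the $u_k$ converge there as distributions. By (C) the limit is a plurisubharmonic function $u$, and $\nu=-uV$. By (B) these local limits are non-positive and agree on overlaps. Thus $u\in PSH^-(M)$ and $\|u_k\|_V\to\|u\|_V\le1$.

In a chart, (B) gives
\[
\limsup_{k\to\infty}u_k(z)\le\lim_{k\to\infty}u_k*\rho_r(z)=u*\rho_r(z),
\]
and the right side tends to $u(z)$ as $r\to0$. Hence $(u_k-u)^+\to0$ a.e. Since $u_k\le0$, we also have $(u_k-u)^+\le|u|$. By dominated convergence,
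\[
\|u_k-u\|_V=2\int_M(u_k-u)^+\,dV+\|u_k\|_V-\|u\|_V\longrightarrow0.\qedhere
\]
\end{proof}

The next lemma lets us check convergence without knowing $V$.

\begin{Lemma}\label{L:ae}
Let $V$ be norming and $u_k,u\in PSH^-(M)$. If $u_k\to u$ a.e., then $\|u_k-u\|_V\to0$.
\end{Lemma}

\begin{proof}
Choose $z$ with $u_k(z)\to u(z)>-\infty$. By (2) with $F=\{z\}$, the norms $\|u_k\|_V$ are bounded. By Theorem \ref{T:compact} the sequence lies in a compact subset of $L^1(M,V)$. Each of its limit points is the a.e.\ limit of a subsequence, and so equals $u$.
\end{proof}

\section{The existence of norming volume forms}\label{S:exist}

\begin{Theorem}\label{T:exist}
There is a smooth norming volume form on $M$.
\end{Theorem}

\begin{proof}
Take a countable, locally finite cover of $M$ by sets $B_1,B_2,\dots$, each of which is the ball $B(0,1)$ of a chart with image $B(0,3)$. Fix a smooth function $\chi$ with $0\le\chi\le1/\vol B(0,2)$ that is positive exactly on $B(0,1)$. Let $\mu_j$ be the form $\chi\,dx$ in the $j$th chart, extended by zero to $M$. For $u\in PSH^-(M)$ put
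\[
p_j(u)=\int_M|u|\,d\mu_j\in[0,\infty].
\]

If $|z|<1$, then $B(0,1)\subset B(z,2)\Subset B(0,3)$. Since $u\le0$, fact (A) for the ball $B(z,2)$ gives
\begin{equation}\label{e:ball}
p_j(u)\le|u(z)|,\qquad z\in B_j.
\end{equation}
Integrating this over $B_j$ with respect to $\mu_i$, we get
\[
\mu_i(B_j)\,p_j(u)\le p_i(u),
\]
and $\mu_i(B_j)>0$ whenever $B_i$ meets $B_j$. As $M$ is connected, $B_j$ is joined to $B_1$ by a finite chain of balls of the cover in which consecutive balls meet. Hence there are constants $a_j\ge1$, independent of $u$ and with $a_1=1$, such that
\begin{equation}\label{e:chain}
a_j^{-1}p_1(u)\le p_j(u)\le a_jp_1(u).
\end{equation}

Define
\[
V=\sum_j2^{-j}a_j^{-1}\mu_j.
\]
The sum is locally finite, so $V$ is smooth and positive. By \eqref{e:chain} and \eqref{e:ball},
\begin{equation}\label{e:main}
\tfrac12p_1(u)\le\|u\|_V\le p_1(u)\le a_j|u(z)|,\qquad z\in B_j.
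\end{equation}
Taking $z$ with $u(z)>-\infty$ gives (1). Covering $F$ by finitely many $B_j$ gives (2). Finally, by \eqref{e:chain} and \eqref{e:main},
\[
\int_{M\setminus M_k}|u|\,dV\le\sum_{j:\,B_j\not\subset M_k}2^{-j}p_1(u)\le\Bigl(\,\sum_{j:\,B_j\not\subset M_k}2^{1-j}\Bigr)\|u\|_V.
\]
Each $B_j$ is relatively compact, so it lies in $M_k$ for large $k$. The sum in parentheses therefore tends to 0, which is (3).
\end{proof}

\section{Pluripotential compactification}

The pluricomplex Green function $g_M(\cdot,w)$ is the supremum of all non-positive plurisubharmonic functions $u$ on $M$ such that, in local coordinates, $u(z)-\log|z-w|$ is bounded above near $w$. We call these functions competitors, and allow $u\equiv-\infty$. The maximum principle on complex lines through $w$ shows that every competitor is at most $\log(|z-w|/r)$ on a coordinate ball $B(w,r)$. So the regularized supremum is itself a competitor, and $g_M(\cdot,w)$ is plurisubharmonic. Biholomorphisms carry competitors to competitors, and hence preserve Green functions.

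Following \cite{P1}, we call $M$ \emph{locally uniformly pluri-Greenian} if each point $w_0$ has a coordinate neighborhood on which $g_M(z,w)-\log|z-w|$ is bounded below, uniformly for $w$ near $w_0$. This holds when $M$ has a bounded continuous strictly plurisubharmonic function \cite{P2}, and Aytuna \cite{A} showed that the uniformity in $w$ is automatic. We do not need these two results.

After a translation and a dilation of the coordinates, we may assume that $w_0=0$, that the chart contains $B(0,3)$, and that for some $c\ge0$
\begin{equation}\label{e:pole}
\log|z-w|-c\le g_M(z,w)\le\log|z-w|,\qquad |z|,|w|<1.
\end{equation}
In particular, $g_M(\cdot,w_0)$ is a nonzero element of $PSH^-(M)$.

\begin{Lemma}\label{L:green}
Let $M$ be locally uniformly pluri-Greenian and $z\ne w_0$. Then $g_M(z,w_0)$ is finite, and $g_M(z,w)\to g_M(z,w_0)$ as $w\to w_0$.
\end{Lemma}

\begin{proof}
Use the coordinates of \eqref{e:pole}, and take $0<t<1/4$ so small that $z\notin\overline B(0,2t)$. Let $|w|<t$, and let $v\in PSH^-(M)$ satisfy $v\le\log t-c$ on $B(0,3t)$. By \eqref{e:pole}, $v\le g_M(\cdot,w)$ on $B(0,3t)\setminus\overline B(0,2t)$. So the function equal to $g_M(\cdot,w)$ on $B(0,3t)$ and to $\max\{v,g_M(\cdot,w)\}$ outside $\overline B(0,2t)$ is well defined and is a competitor. Therefore $v(z)\le g_M(z,w)$.

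The constant $v=\log t-c$ shows that $g_M(z,0)$ is finite. Now let $\lambda>1$, and decrease $t$ until $\lambda\log4t\le\log t-c$. By \eqref{e:pole} we may take $v=\lambda g_M(\cdot,w')$ for any $|w'|<t$. Thus $\lambda g_M(z,w')\le g_M(z,w)$ whenever $|w|,|w'|<t$. Putting each of the two poles at 0 in turn, we get
\[
\lambda g_M(z,0)\le g_M(z,w)\le\lambda^{-1}g_M(z,0),\qquad |w|<t.
\]
Since $\lambda>1$ is arbitrary, the lemma follows.
\end{proof}

Let $V$ be a norming volume form on $M$. The set
\[
S_V=\{u\in PSH^-(M):\|u\|_V=1\}
\]
is compact by Theorem \ref{T:compact}. Define $\Phi_V:M\to S_V$ by
\[
\Phi_V(w)=g_M(\cdot,w)/\|g_M(\cdot,w)\|_V.
\]
The closure $\widetilde M_V$ of $\Phi_V(M)$ in $S_V$ is Poletsky's \emph{pluripotential compactification}.

\begin{Theorem}\label{T:ext}
Let $M$ and $N$ be locally uniformly pluri-Greenian, with norming volume forms $V$ and $U$.
\begin{enumerate}
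\item[(a)] The space $\widetilde M_V$ is compact. The map $\Phi_V$ is continuous and injective, and hence maps each compact subset of $M$ homeomorphically onto its image.
\item[(b)] For every biholomorphism $F:M\to N$ there is a unique homeomorphism $H:\widetilde M_V\to\widetilde N_U$ with $H\circ\Phi_V=\Phi_U\circ F$.
\end{enumerate}
In particular, the compactification does not depend on $V$.
\end{Theorem}

\begin{proof}
(a) The space $\widetilde M_V$ is closed in $S_V$, so it is compact. By Lemmas \ref{L:green} and \ref{L:ae}, the map $w\mapsto g_M(\cdot,w)$ is continuous into $L^1(M,V)\setminus\{0\}$. So $\Phi_V$ is continuous. By (B), the class of $\Phi_V(w)$ in $L^1(M,V)$ determines its value at every point. By Lemma \ref{L:green}, $w$ is the only point where this value is $-\infty$. So $\Phi_V$ is injective.

(b) Define $H:S_V\to S_U$ by
\[
H(u)=u\circ F^{-1}/\|u\circ F^{-1}\|_U.
\]
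Suppose $u_k\to u$ in $S_V$. Every subsequence has a further subsequence converging to $u$ a.e. Along it $u_k\circ F^{-1}\to u\circ F^{-1}$ a.e., and so in $L^1(N,U)$ by Lemma \ref{L:ae}. Hence $H$ is continuous. Its inverse is the map built in the same way from $F^{-1}$, so $H$ is a homeomorphism.

Since $F$ preserves Green functions, $H\circ\Phi_V=\Phi_U\circ F$. Thus $H$ maps $\Phi_V(M)$ onto $\Phi_U(N)$, and the closure of the first set onto the closure of the second. Uniqueness follows from the density of $\Phi_V(M)$. For the last assertion take $F$ to be the identity.
\end{proof}

\section{Examples}

Because of Lemma \ref{L:ae}, a compactification can be identified from pointwise limits of conveniently scaled Green functions. We illustrate this with two cases treated in \cite{P1}.

\begin{Example}
Let $D\subset\mathbb R^m$ be a domain with negative Green function $G$, and let $V$ be norming on $D$. Fix $x_0\in D$ and put $K(x,y)=G(x,y)/G(x_0,y)$. The Martin compactification $\widehat D$ is a compact metrizable space in which $D$ is open and dense. For each $x$, the function $K(x,\cdot)$ extends continuously to the points $\xi\in\widehat D\setminus D$. The functions $K(\cdot,\xi)$ are positive, harmonic, pairwise distinct, and equal to 1 at $x_0$ (see \cite[Ch.~8]{AG}).

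Send $y\in D$ to $G(\cdot,y)$ and $\xi$ to $-K(\cdot,\xi)$, and divide each function by its norm. The resulting map $\widehat D\to S_V$ is continuous by Lemma \ref{L:ae}, and it is injective because no two of these functions are proportional. So the closure of the normalized Green functions is homeomorphic to $\widehat D$.
\end{Example}

\begin{Example}
Let $M$ be the unit ball of $\mathbb C^n$, and put $P(z,w)=(1-|z|^2)/|1-\langle z,w\rangle|^2$. Then
\[
g_M(z,w)=\tfrac12\log\bigl(1-(1-|w|^2)P(z,w)\bigr).
\]
As $w\to\zeta\in\partial M$, the functions $2g_M(\cdot,w)/(1-|w|^2)$ converge locally uniformly to $-P(\cdot,\zeta)$. This limit depends continuously on $\zeta$, is finite in $M$, and is unbounded only near $\zeta$. As in the first example, $\Phi_V$ extends to a homeomorphism of the closed ball onto $\widetilde M_V$.
\end{Example}

\end{document}
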